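\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\exc}{ex}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}

\title{A real-valued index for spin chain dynamics\\ that are local in the Frobenius norm}
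\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the GNVW index to automorphisms of a spin chain that preserve locality only in the Frobenius norm. The extension is the square root of a ratio of two out-of-time-order correlators, and it needs no rate of decay. Its quantization has a sharp threshold. For spins of dimension $d$, tails $o(d^{-r/2})$ force the usual rational values, while at every slower exponential rate translation invariant automorphisms attain all positive real values. We also show that the shift can be deformed to the identity through automorphisms with uniformly exponential tails.
\end{abstract}

\tableofcontents

\section{Introduction}

A quantum cellular automaton (QCA) is an automorphism of a spin system with a strict light cone. Gross, Nesme, Vogts and Werner \cite{GNVW} classified QCA on a chain by an index that measures the net flow of quantum information. For spins of dimension $d$, the GNVW index takes values in the group $\Z[\frac1d]^\times_+$ of positive units of $\Z[\frac1d]$, and it is constant under continuous deformations. It is also the edge invariant of chiral Floquet phases in two dimensions \cite{Po}.

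One of the main problems left open in \cite{GNVW} was to extend the theory to approximately causal dynamics, under as weak a notion of causality as possible. Following Ranard, Walter and Witteveen \cite{RWW}, one can separate three questions. Does an index exist? Does it take the same discrete values? Does it still prevent the shift from being deformed to the identity? They answered all three positively when locality is measured in the \emph{operator norm}, for tails that decay arbitrarily slowly. They later treated finite rings \cite{RWW2}.

The other standard measure of locality is the \emph{Frobenius norm} $\|a\|_2=\tau(a^*a)^{1/2}$, where $\tau$ is the normalized trace. It gives a weaker notion of light cone \cite{Tran,CL}, and it is the notion tested by infinite temperature correlators. Yin, Lucas and Stephen \cite{YLS} used it to bound the time that a long-range Hamiltonian needs to produce the shift. To our knowledge, none of the three questions had been answered for this norm. We answer all of them here, and two of the answers differ from those in \cite{RWW}.

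We work with automorphisms $\alpha$ of the $\mathrm{II}_1$ factor $M$ obtained by completing the chain with respect to $\tau$. Let $L$ and $R$ be the algebras of the left and right half-lines. Let $G_+(\alpha)$ be the Haar averaged out-of-time-order correlator (OTOC) of $\alpha(L)$ with $R$, and $G_-(\alpha)$ that of $\alpha(R)$ with $L$ (Definition \ref{otoc}). These numbers exist for every automorphism. The Frobenius tail of $\alpha$ at distance $r$ is denoted $\eps_\alpha(r)$ (Definition \ref{tails}).

\begin{thmalpha}\label{A}
The automorphisms with $G_+(\alpha)>0$ and $G_-(\alpha)>0$ form a group $\mathcal G$, and
$$
\ind:\mathcal G\to\R^\times_+,\qquad \ind(\alpha)=\big(G_-(\alpha)/G_+(\alpha)\big)^{1/2}
$$
is a homomorphism extending the GNVW index. Its kernel consists of the automorphisms $\Ad(u)\circ(\alpha_L\otimes\alpha_R)$ with $u\in M$ unitary, $\alpha_L\in\Aut(L)$ and $\alpha_R\in\Aut(R)$. We have $\alpha\in\mathcal G$ if $\eps_\alpha(r)<1$ for a single $r$, or if the two-site commutators of $\alpha$ are square summable across the cut (Proposition \ref{sufficient}).
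\end{thmalpha}

Next we determine which values occur. The answer changes at a specific exponential rate.

\begin{thmalpha}\label{B}
\leavevmode
\begin{enumerate}
\item If $\eps_\alpha(r)=o(d^{-r/2})$, then $\ind(\alpha)\in\Z[\frac1d]^\times_+$.
\item For every $\rho>d^{-1/2}$ and every real $t>0$, there is a translation invariant $\alpha\in\Aut(M)$ with $\eps_\alpha(r)=O(\rho^r)$ and $\ind(\alpha)=t$.
\end{enumerate}
\end{thmalpha}

The examples are explicit. Their building block parses a basis configuration with a prefix code and writes each codeword backwards. Its index is the mean length of a codeword. We use these examples to answer the third question.

\begin{thmalpha}\label{C}
\leavevmode
\begin{enumerate}
\item The index is constant on every continuous path $(\alpha_s)$ with $\sup_s\eps_{\alpha_s}(r)=o(d^{-r/2})$.
\item Every automorphism with exponentially decaying tails, and in particular the shift, is joined to the identity by a continuous path for which $\sup_s\eps_{\alpha_s}(r)$ decays exponentially.
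\end{enumerate}
\end{thmalpha}

The exponential rate in Theorem \ref{B} is optimal. We do not obtain the optimal rate in Theorem \ref{C}(2); see Section \ref{outlook}.

Several ingredients come from earlier work. For QCA, our formula is a form of the overlap formula of \cite{GNVW}, which Gong, Piroli and Cirac \cite{GPC} related to R\'enyi entropies and OTOCs. The link between averaged OTOCs and operator entanglement is from \cite{HQRY,SAZ}. Vogts \cite{Vogts} and C.~Jones and Lim \cite{JL} expressed the index of a QCA through Jones indices of nested half-line factors, and we use their formula to identify our index on QCA. Without a strict light cone these factors are not nested. We compare them by averaging a Jones projection, as in the work of Christensen \cite{Chr} and in Popa's intertwining technique \cite{Popa}. The resulting number is the amplification constant that Ozawa and Popa \cite{OP} attach to two tensor decompositions of a factor. Flow indices for particular non-local tensor networks appear in \cite{SSBC,XOP}. Finally, \cite{RWW} connects the shift to the identity using interactions that decay like $1/r$, whereas the path in Theorem \ref{C} has exponential tails.

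\section{Frobenius locality on spin chains}

Fix $d\ge2$. Let $M$ be the von Neumann algebra generated by $\bigotimes_\Z M_d(\mathbb C)$ in the GNS representation of the trace $\tau$. Since the trace is unique, every automorphism of the quasi-local C*-algebra extends to $M$. For $I\subseteq\Z$, let $M_I$ be the von Neumann algebra generated by the sites in $I$. Put
$$
L_x=M_{(-\infty,x]},\qquad R_x=M_{(x,\infty)},\qquad L=L_0,\qquad R=R_0 .
$$
For a von Neumann subalgebra $A\subseteq M$, we write $A^c=A'\cap M$ for its relative commutant, $U(A)$ for its unitary group, and $E_A$ for the trace preserving conditional expectation onto it. Thus $L_x^c=R_x$. Distances in $M$ are taken in $\|\cdot\|_2$. We give $\Aut(M)$ the topology of pointwise $\|\cdot\|_2$-convergence. It is a topological group, and convergence can be tested on single-site operators.

\begin{defn}\label{tails}
For subalgebras $A,D\subseteq M$, let $c(A,D)$ be the supremum of $\|[a,b]\|_2$ over contractions $a\in A$ and $b\in D$. The \emph{tails} of $\alpha\in\Aut(M)$ are
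$$
\eps_\alpha(r)=\sup_{x\in\Z}\ \max\big\{c(\alpha(L_x),R_{x+r}),\ c(\alpha(R_{x+r}),L_x)\big\},\qquad r=0,1,2,\dots
$$
A set of automorphisms is \emph{uniformly local} if its tails tend to $0$ uniformly.
\end{defn}

The second term in the maximum equals $c(\alpha^{-1}(L_x),R_{x+r})$, so $\eps_{\alpha^{-1}}=\eps_\alpha$. The function $\eps_\alpha$ is nonincreasing and at most $2$. It vanishes eventually exactly when $\alpha$ is a QCA. Since $\|\cdot\|_2\le\|\cdot\|$, it tends to $0$ for the approximately locality preserving unitaries of \cite{RWW}.

We use the following standard facts; see \cite{AP} for these and for bimodules. The unit ball of a von Neumann algebra is the norm closed convex hull of its unitaries. If $\xi=v|\xi|\in L^2(M)$ with $v$ unitary, then no unitary of $M$ is closer to $\xi$ than $v$. For $y\in M$ and a contraction $a\in A$,
\begin{equation}\label{twirl}
\|y-E_{A^c}(y)\|_2\le\sup_{u\in U(A)}\|[y,u]\|_2,\qquad \|[y,a]\|_2\le 2\|y-E_{A^c}(y)\|_2 .
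\end{equation}
Replacing $\beta(a)$ by $E_{L_{x+r}}(\beta(a))$ for $a\in L_x$, and arguing likewise for the inverse, we get
\begin{equation}\label{compose}
\eps_{\alpha\beta}(2r)\le2\eps_\alpha(r)+2\eps_\beta(r).
\end{equation}
In particular, the automorphisms with exponentially decaying tails form a group.

\subsection{Motivation from physics}

An operator norm bound controls signalling in the worst state. A Frobenius bound controls it in a typical state, and allows rare configurations to carry a signal far. The difference matters in two settings.

\begin{enumerate}
\item With power-law interactions, Frobenius light cones are narrower than Lieb--Robinson light cones, and they persist for more slowly decaying interactions \cite{Tran,CL,YLS}.
\item The proposed measurements of the index \cite{DDP,GPC} use entropies at infinite temperature. Such data are insensitive to rare configurations. By Theorem \ref{B}, even exponential locality at infinite temperature does not imply that the index is rational.
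\end{enumerate}

\section{Index for automorphisms without a strict light cone}

\subsection{Commensurate half-chains}

A \emph{half-chain} is a subalgebra $\theta(L)$ with $\theta\in\Aut(M)$. All the $L_x$ and $R_x$ are half-chains. If $A$ is a half-chain, then so is $A^c$, and $M=A\,\bar\otimes\,A^c$.

Let $A$ and $B$ be half-chains, and view $L^2(M)$ as an $A$-$B$ bimodule. Let $\Omega$ be the trace vector and $J$ the canonical conjugation. The algebras $A\vee JBJ$ and $A^c\vee JB^cJ$ commute, and together they generate all bounded operators on $L^2(M)$. Hence they are factors, and so is the algebra of bimodule maps
$$
\cN=(A\vee JBJ)' .
$$

\begin{defn}
We call $A$ and $B$ \emph{commensurate}, written $A\approx B$, if $L^2(M)$ contains an irreducible $A$-$B$ subbimodule $\cK$. In that case $(A:B)$ denotes the dimension of $\cK$ as a right $B$-module.
\end{defn}

Commensurability says that $\cN$ has type I, so $\cK$ is unique up to isomorphism. It is equivalent to the existence of a factorization
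\begin{equation}\label{factor}
L^2(M)\cong\cK\otimes\cK^c
\end{equation}
as an $(A\,\bar\otimes\,A^c)$-$(B\,\bar\otimes\,B^c)$ bimodule, where $\cK$ is an $A$-$B$ bimodule and $\cK^c$ is an $A^c$-$B^c$ bimodule. In any such factorization both bimodules are irreducible, because $L^2(M)$ is an irreducible $M$-$M$ bimodule, and $\cN=1\otimes\mathbb B(\cK^c)$.

\begin{prop}\label{relative}
Let $A,B,D$ be half-chains.
\begin{enumerate}
\item If $A\approx B$, then $A^c\approx B^c$ and $(A:B)(A^c:B^c)=1$. In particular $0<(A:B)<\infty$.
\item Commensurability is an equivalence relation, and $(A:B)(B:D)=(A:D)$.
\item $A$ and $B$ are unitarily conjugate in $M$ if and only if $A\approx B$ and $(A:B)=1$.
\item If a nonzero projection $p\in A\cap B^c$ satisfies $pAp=Bp$, then $A\approx B$ and $(A:B)=1/\tau(p)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take right dimensions in \eqref{factor}.

(2) Reflexivity is witnessed by $L^2(A)$, and symmetry follows by applying $J$. Let $\cK_1\otimes\cK_1^c$ and $\cK_2\otimes\cK_2^c$ be the factorizations for $(A,B)$ and $(B,D)$. Connes fusion gives
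$$
L^2(M)\cong L^2(M)\boxtimes_ML^2(M)\cong(\cK_1\boxtimes_B\cK_2)\otimes(\cK_1^c\boxtimes_{B^c}\cK_2^c).
$$
This is a factorization for $(A,D)$, and right dimensions multiply under fusion.

(3) If $A=uBu^*$, take $\cK=uL^2(B)$. Conversely, suppose $(A:B)=1$. By (1), $\cK\cong L^2(B)$ and $\cK^c\cong L^2(B^c)$ as right modules. The left actions are then given by homomorphisms $A\to B$ and $A^c\to B^c$. So \eqref{factor} becomes a right $M$-linear unitary of $L^2(M)$, that is, a unitary $u\in M$, with $uAu^*\subseteq B$ and $uA^cu^*\subseteq B^c$. Taking relative commutants in the second inclusion gives $uAu^*=B$.

(4) The subspace $L^2(A)p$ is an $A$-$B$ subbimodule. On it, $B$ acts by right multiplication by $pAp$, which is the full commutant of the left action of $A$. So it is irreducible. Its left dimension is $\tau(p)$, and its right dimension is therefore $1/\tau(p)$.
\end{proof}

\begin{defn}\label{index}
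Let $\mathcal G=\{\alpha\in\Aut(M):\alpha(L)\approx L\}$. For $\alpha\in\mathcal G$, set $\ind(\alpha)=(\alpha(L):L)$.
\end{defn}

We show below that this agrees with the description in Theorem \ref{A}.

\begin{prop}\label{hom}
$\mathcal G$ is a group, and $\ind$ is a homomorphism whose kernel consists of the automorphisms $\Ad(u)\circ(\alpha_L\otimes\alpha_R)$. The index does not depend on the position of the cut, and on QCA it is the GNVW index.
\end{prop}

\begin{proof}
Automorphisms of $M$ preserve $\approx$ and $(\,\cdot:\cdot\,)$. So $\mathcal G$ is a group by Proposition \ref{relative}(2), and
$$
\ind(\alpha\beta)=(\alpha\beta(L):\alpha(L))\,(\alpha(L):L)=\ind(\beta)\ind(\alpha).
$$
The kernel is given by Proposition \ref{relative}(3). If $A=B\otimes M_k(\mathbb C)$, then Proposition \ref{relative}(4), applied to a minimal projection of $M_k(\mathbb C)$, gives $(A:B)=k$. Hence $(L_x:L)=d^x$ and $(\alpha(L_x):L_x)=\ind(\alpha)$.

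If $\alpha$ is a QCA, then $L_{-r}\subseteq\alpha(L)\subseteq L_r$ for some $r$. Therefore $\alpha(L)=L_{-r}\otimes M_k(\mathbb C)$ for some $k$, and
$$
\ind(\alpha)=k/d^r=\big([\alpha(L):L_{-r}]/[L:L_{-r}]\big)^{1/2}.
$$
This ratio of Jones indices is the GNVW index by \cite[Proposition 4.2]{JL}.
\end{proof}

\subsection{The index as a ratio of correlators}

\begin{defn}\label{otoc}
Let $A$ and $D$ be half-chains, generated by increasing sequences of matrix algebras $A_n$ and $D_n$. Using Haar probability measures, set
$$
G(A_n,D_m)=\int_{U(A_n)}\int_{U(D_m)}\tau(u^*vuv^*)\,dv\,du,\qquad G(A,D)=\lim_{n,m\to\infty}G(A_n,D_m).
$$
For $\alpha\in\Aut(M)$, put $G_+(\alpha)=G(\alpha(L),R)$ and $G_-(\alpha)=G(\alpha(R),L)$.
\end{defn}

We have $G(A_n,D_m)=\int\|E_{D_m^c}(u)\|_2^2\,du$, which lies in $[0,1]$ and is nonincreasing in $m$. The double integral is symmetric in the two algebras, so it is also nonincreasing in $n$. Thus the limit exists, and $G(A,D)=G(D,A)$.

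Let $B$ be a half-chain, and let $e_B$ be the projection onto $L^2(B)$. The basic construction $(JBJ)'$ has a trace $\Tr_B$ with $\Tr_B(e_B)=1$. The trace of a projection is the right $B$-dimension of its range, and $\Tr_B(e_By)=\langle y\Omega,\Omega\rangle$.

In the Hilbert space of $\Tr_B$, the element $h_n=\int_{U(A_n)}ue_Bu^*\,du$ is the orthogonal projection of $e_B$ onto the vectors commuting with $A_n$. So $h_n$ converges to the projection $h$ of $e_B$ onto the vectors commuting with $A$. We have $h\in\cN$ and $0\le h\le1$. Since $\Tr_B(ue_Bu^*e_B)=\|E_B(u)\|_2^2$, we obtain
\begin{equation}\label{h}
G(A,B^c)=\lim_n\int_{U(A_n)}\|E_B(u)\|_2^2\,du=\Tr_B(h^2)=1-\|e_B-h\|_{2,\Tr_B}^2 .
\end{equation}
In particular $G$ does not depend on the chosen sequences. For $u\in U(A)$,
$$
2\|u-E_B(u)\|_2^2=\|ue_Bu^*-e_B\|^2_{2,\Tr_B}\le4\|e_B-h\|^2_{2,\Tr_B}.
$$
Together with \eqref{twirl} and \eqref{h}, this gives
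\begin{equation}\label{Gc}
1-G(A,B^c)\ \le\ c(A,B^c)^2\ \le\ 8\big(1-G(A,B^c)\big).
\end{equation}

\begin{prop}\label{criterion}
Let $A$ and $B$ be half-chains.
\begin{enumerate}
\item $G(A,B^c)>0$ if and only if $L^2(M)$ has a nonzero $A$-$B$ subbimodule of finite right dimension.
\item $A\approx B$ if and only if $G(A,B^c)>0$ and $G(A^c,B)>0$.
\item Suppose $A\approx B$, and let $t=(A:B)$. Let $\varrho$ be the reduced density matrix of $\Omega$ on $\cK^c$ in \eqref{factor}. Then
$$
h=\varrho/t,\qquad G(A,B^c)=\Tr(\varrho^2)/t,\qquad G(A^c,B)=t\Tr(\varrho^2).
$$
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $h\ne0$, then some nonzero spectral projection of $h$ has finite trace. Conversely, suppose $\cN$ has a nonzero projection of finite trace. As $\cN$ is a factor, such projections increase to $1$. One of them, $f$, therefore satisfies $\Tr_B(hf)=\Tr_B(e_Bf)=\langle f\Omega,\Omega\rangle>0$.

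(2) The forward implication follows from (1) and Proposition \ref{relative}(1). For the converse, apply (1) to $(A,B)$ and to $(B,A)$, and conjugate the second subbimodule by $J$. We obtain nonzero projections $f_1,f_2\in\cN$ whose ranges have finite right dimension and finite left dimension, respectively. Projections in a factor are comparable, so one of the two, say $f$, has both dimensions finite. Then $f\cN f$ is the relative commutant of a finite index subfactor, which is finite dimensional \cite{Jones}. So $\cN$ has a minimal projection.

(3) Minimal projections of $\cN=\mathbb B(\cK^c)$ have trace $t$, so $\Tr_B=t\Tr$ on $\cN$. For $y\in\cN$ of finite rank,
$$
t\Tr(hy)=\Tr_B(e_By)=\langle y\Omega,\Omega\rangle=\Tr(\varrho y).
$$
Hence $h=\varrho/t$, and the second formula follows from \eqref{h}. For the third, apply the second to $(A^c,B^c)$. Here $(A^c:B^c)=1/t$, and the two reduced density matrices of $\Omega$ have the same nonzero eigenvalues.
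\end{proof}

\begin{remark}
For $A=\alpha(L)$ and $B=L$, the vector $\Omega$ is the Choi state of $\alpha$. The number $-\log\Tr(\varrho^2)=-\frac12\log(G_+G_-)$ is its second R\'enyi entanglement entropy across the cut. So membership in $\mathcal G$ is an area law for operator entanglement.
\end{remark}

Define the two-site commutators
$$
C_\alpha(x,y)=\int_{U(M_{\{x\}})}\int_{U(M_{\{y\}})}\|[\alpha(u),v]\|_2^2\,dv\,du .
$$
Condition (2) below is the many-body analogue of the Hilbert--Schmidt condition under which Kitaev's flow of a unitary matrix is defined \cite{Kitaev}.

\begin{prop}\label{sufficient}
An automorphism $\alpha$ lies in $\mathcal G$ if either
\begin{enumerate}
\item $\eps_\alpha(r)<1$ for some $r$, or
\item $\sum_{x\le0<y}\big(C_\alpha(x,y)+C_\alpha(y,x)\big)<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that $G(\alpha(L),R_r)>0$ for some $r\ge0$. In case (1) this follows from \eqref{Gc}. In case (2) we use twice the inequality $1-\prod_iP_i\le\sum_i(1-P_i)$ for commuting orthogonal projections. We apply it first to $e_{L_r}$ and the averages over the algebras $\alpha(M_{\{x\}})$ with $x\le0$. We then apply it to $\alpha(u)$ and the averages over the algebras $M_{\{y\}}$ with $y>r$. By \eqref{h},
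$$
1-G(\alpha(L),R_r)\le\sum_{x\le0}\int_{U(M_{\{x\}})}\|\alpha(u)-E_{L_r}(\alpha(u))\|_2^2\,du\le\frac12\sum_{x\le0,\ y>r}C_\alpha(x,y),
$$
which is less than $1$ for large $r$.

By Proposition \ref{criterion}(1), there is a nonzero $\alpha(L)$-$L_r$ subbimodule of finite right dimension. Its right dimension over $L$ is larger by the factor $d^{2r}$, so it is still finite. Hence $G_+(\alpha)>0$. The mirror argument gives $G_-(\alpha)>0$, and Proposition \ref{criterion}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Combine Propositions \ref{hom} and \ref{sufficient} with Proposition \ref{criterion} for $A=\alpha(L)$ and $B=L$.
\end{proof}

The index obstructs Hamiltonian generation under a very weak hypothesis.

\begin{cor}\label{ham}
Let $H_n(s)\in M_{[-n,n]}$ be Hamiltonians depending continuously on $s$. Suppose $H_n=H_n^L+H_n^R+V_n$ with self-adjoint $H_n^L\in L$ and $H_n^R\in R$, and $\|V_n(s)\|_2\le\Lambda$ for all $n$ and $s$. If the evolutions converge for each $s$ to $\alpha_s\in\Aut(M)$, then $\alpha_s\in\mathcal G$ and $\ind(\alpha_s)=1$.
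\end{cor}

\begin{proof}
By Duhamel's formula, the propagator over a time interval of length $\delta$ is within $\Lambda\delta$ of a product of a unitary in $L$ and a unitary in $R$. So the limiting automorphism $\beta$ for that interval has $c(\beta(L),R)\le4\Lambda\delta$ and $c(\beta(R),L)\le4\Lambda\delta$. By \eqref{Gc}, $G_\pm(\beta)\ge1-16\Lambda^2\delta^2$. For small $\delta$ this gives $\beta\in\mathcal G$ and $|\log\ind(\beta)|=O(\delta^2)$. Summing over $O(1/\delta)$ intervals and letting $\delta\to0$ proves the claim.
\end{proof}

The bound on $V_n$ holds for two-body interactions that decay like $|x-y|^{-\gamma}$ with $\gamma>1$. This is the range treated for the shift on finite rings in \cite{YLS}.

\subsection{Quantization for fast tails}

\begin{prop}\label{dioph}
Let $\alpha\in\mathcal G$ have index $t$. Then for every $r\ge0$,
$$
\dist(d^r/t,\Z)\le2d^r\eps_\alpha(r)^2/t .
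$$
\end{prop}

\begin{proof}
Take $A=\alpha(L)$ and $B=L_r$, so that $(A:B)=t/d^r$. Let $\mu_i\in[0,1]$ be the eigenvalues of $h$ on $\cK^c$. By Proposition \ref{criterion}(3), $\sum_i\mu_i=d^r/t$ and $\sum_i\mu_i^2=G(A,B^c)\,d^r/t$. Rounding each $\mu_i$ to $0$ or $1$ gives
$$
\dist(d^r/t,\Z)\le\sum_i\min(\mu_i,1-\mu_i)\le2\sum_i(\mu_i-\mu_i^2)=2\big(1-G(A,B^c)\big)d^r/t .
$$
Now use \eqref{Gc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
We have $\alpha\in\mathcal G$ by Proposition \ref{sufficient}. By Proposition \ref{dioph}, there are integers $n_r$ with $d^r/t-n_r\to0$. The integers $n_{r+1}-dn_r$ tend to $0$, so they vanish for large $r$. Hence $n_r/d^r$ is eventually constant, and its limit $1/t$ lies in $\Z[\frac1d]$. The same argument for $\alpha^{-1}$ gives $t\in\Z[\frac1d]$.
\end{proof}

\begin{lem}\label{cont}
The functions $G_+$, $G_-$ and $\ind$ are continuous on every uniformly local set.
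\end{lem}

\begin{proof}
The function $G_n(\alpha)=G(\alpha(M_{(-n,0]}),M_{(0,n]})$ is continuous on $\Aut(M)$. Let $m>n$. Averaging over the unitary group of a tensor product of matrix algebras is the same as averaging independently over the two factors. So $G_m(\alpha)$ is the average of $\tau\big((u'u)^*(vv')(u'u)(vv')^*\big)$ over unitaries
$$
u\in\alpha(M_{(-n,0]}),\quad u'\in\alpha(M_{(-m,-n]}),\quad v\in M_{(0,n]},\quad v'\in M_{(n,m]} .
$$
Since $\|[u',vv']\|_2$ and $\|[u,v']\|_2$ are at most $\eps_\alpha(n)$, we may remove $u'$ and then $v'$ at that cost each. Letting $m\to\infty$ gives $|G_+(\alpha)-G_n(\alpha)|\le2\eps_\alpha(n)$. Thus $G_+$ is a uniform limit of continuous functions, and so is $G_-$. Both are positive by Proposition \ref{sufficient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Along the path, the index is continuous and takes values in the countable set $\Z[\frac1d]^\times_+$.
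\end{proof}

\section{Reversal automorphisms from prefix codes}\label{codes}

In this section we construct the examples for Theorem \ref{B}(2). Let $X=\{0,\dots,d-1\}^\Z$, with the uniform product measure $\mu$. Let $\mathcal R$ be the relation of differing in finitely many coordinates. Then $M$ is the von Neumann algebra of $\mathcal R$ \cite{FM}, and its elements are described by kernels $a(\omega,\omega')$ on $\mathcal R$. An element lies in $M_I$ exactly when its kernel vanishes unless $\omega=\omega'$ outside $I$, and otherwise does not depend on the coordinates outside $I$.

Let $X_0$ be the set of sequences whose nonzero letters have density $1-1/d$ along both half-lines. It is conull and $\mathcal R$-invariant. It is a product $X_0^-\times X_0^+$ over the sites $x\le0$ and $x>0$.

Suppose $T$ is a Borel bijection of $X_0$ such that $T$ and $T^{-1}$ preserve $\mathcal R$. Then $T$ preserves $\mu$, because $\mu$ is the only $\mathcal R$-invariant probability measure. So $T$ defines $\alpha_T\in\Aut(M)$ by
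$$
\alpha_T(a)(T\omega,T\omega')=a(\omega,\omega').
$$
If $T$ commutes with the shift, then $\alpha_T$ is translation invariant.

\subsection{Maps that signal only through sparse words}

Fix an integer $\ell\ge3$. The \emph{excess} of $\omega$ on a finite interval $I$ is
$$
\exc_\omega(I)=\#\{i\in I:\omega_i\ne0\}-|I|/\ell .
$$
It is additive in $I$, and adding one site to $I$ raises it by at most $1$. For $\omega\in X_0$, it tends to infinity as either endpoint of $I$ recedes.

\begin{defn}
A Borel bijection $T$ of $X_0$ is \emph{blocking} with constant $N>0$ if the following hold for $S\in\{T,T^{-1}\}$, all $\omega,\omega'\in X_0$, and all $I=(m,n]$.
\begin{enumerate}
\item[(B1)] $|\exc_{S\omega}(I)-\exc_\omega(I)|\le N$.
\item[(B2)] Suppose $\exc_\omega(I)\ge N$. If $\omega'=\omega$ on $(m,\infty)$, then $S\omega'=S\omega$ on $(n,\infty)$. If $\omega'=\omega$ on $(-\infty,n]$, then $S\omega'=S\omega$ on $(-\infty,m]$.
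\end{enumerate}
\end{defn}

By (B2), a blocking map and its inverse preserve $\mathcal R$.

\begin{lem}\label{group}
The blocking maps form a group.
\end{lem}

\begin{proof}
Let $S$ and $T$ be blocking with constant $N$. Then (B1) holds for $ST$ with constant $2N$. If $\exc_\omega(I)\ge3N+1$, divide $I$ into a left part of excess in $[N,N+1]$ and a right part of excess at least $2N$. On the right part, $T\omega$ has excess at least $N$. Apply (B2) for $T$ on the left part and then for $S$ on the right part. This gives the first half of (B2) for $ST$. The second half is its mirror image, and the same argument applies to $(ST)^{-1}$.
\end{proof}

\begin{lem}\label{blocktails}
If $T$ is blocking with constant $N$, then for every $0<\lambda<1$,
$$
\eps_{\alpha_T}(r)^2\le4\lambda^{-4N-2}\left(\frac{1+(d-1)\lambda}{d\,\lambda^{1/\ell}}\right)^{r}.
$$
\end{lem}

\begin{proof}
Let $I=(m,n]$ have length $r$, and let $q$ be the indicator function of $\{\omega:\exc_\omega(I)\ge4N+2\}$. We claim that
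\begin{equation}\label{exactcomm}
[\alpha_T(a),b]\,\alpha_T(q)=0\qquad\text{for all }a\in L_m,\ b\in R_n .
\end{equation}
By linearity and normality, we may assume that $a$ and $b$ are matrix units of finite intervals. They then correspond to partial maps $\varphi$ and $\psi$ of $X_0$, each replacing one fixed word by another. The map $\varphi$ acts inside $(-\infty,m]$, and $\psi$ acts inside $(n,\infty)$. We must show that $T\varphi T^{-1}\psi$ and $\psi T\varphi T^{-1}$ agree at $T\omega$ whenever $q(\omega)=1$.

Divide $I$ into $(m,m']$, $(m',n']$ and $(n',n]$, on which $\omega$ has excess at least $N$, $N$ and $2N$, respectively. Put $\omega_1=\varphi\omega$ and $\omega_2=T^{-1}\psi T\omega$. By (B1) and (B2):
\begin{enumerate}
\item[(i)] if $\omega_1$ is defined, then $T\omega_1=T\omega$ on $(m',\infty)$;
\item[(ii)] if $\omega_2$ is defined, then $\omega_2=\omega$ on $(-\infty,n']$.
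\end{enumerate}
So each of the two composites is defined at $T\omega$ exactly when both $\omega_1$ and $\omega_2$ are defined. Their values are then $T\varphi\omega_2$ and $\psi T\omega_1$.

By (ii), $\varphi\omega_2$ agrees with $\omega_1$ on $(-\infty,n']$, with $\omega_2$ on $(m,\infty)$, and with $\omega$ on $(m,n']$. Apply (B2) on $(m',n']$ and on $(m,m']$. We find that $T\varphi\omega_2$ agrees with $T\omega_1$ on $(-\infty,m']$, and with $T\omega_2=\psi T\omega$ on $(m',\infty)$. By (i), the same is true of $\psi T\omega_1$. This proves \eqref{exactcomm}.

It follows that $c(\alpha_T(L_m),R_n)^2\le4\tau(1-q)$, and the same holds for $T^{-1}$. Let $Z$ be the number of nonzero letters in $I$. By Markov's inequality,
$$
\tau(1-q)=\mu(Z<r/\ell+4N+2)\le\lambda^{-r/\ell-4N-2}\int\lambda^Z\,d\mu ,
$$
and the integral equals $\big((1+(d-1)\lambda)/d\big)^r$.
\end{proof}

\subsection{Reversing codewords}

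Let $\mathcal D$ be the compact set of sequences $g=(g_k)_{k\ge0}$ with $g_k\in\{0,\dots,d-1\}$ and $g_k=0$ for $k<\ell$. For $g\in\mathcal D$, consider the codewords
$$
0^kj\quad(g_k<j\le d-1),\qquad\qquad 0^kjy\quad(1\le j\le g_k,\ \ 0\le y\le d-1),
$$
where $k\ge0$. The set $P_g$ of their proper prefixes consists of the words $0^k$, and the words $0^kj$ with $1\le j\le g_k$. Every one-letter extension of a word in $P_g$ is either in $P_g$ or a codeword, and not both. So a sequence in $X_0$ can be cut into codewords in exactly one way, reading to the right from any given position. The mean length of a codeword is
$$
t_g=\sum_{w\in P_g}d^{-|w|}=\frac d{d-1}+\sum_{k\ge\ell}g_kd^{-k-1}.
$$
As $g$ varies, $t_g$ takes every value in $[\frac d{d-1},\frac d{d-1}+d^{-\ell}]$.

A \emph{close pair} of $\omega$ is a pair of sites $i<i'\le i+\ell$ with $\omega_i\ne0$ and $\omega_{i'}\ne0$. Every interval of excess at least $1$ contains a close pair. If a word of $P_g$ ends in a nonzero letter, then that letter is preceded by at least $\ell$ zeros. Hence every parsing begun to the left of $i'$ has a cut immediately after $i'$.

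It follows that each $\omega\in X_0$ has a unique bi-infinite parsing into codewords. Whether there is a cut after the site $n$ depends only on the restriction of $\omega$ to $(-\infty,n]$. By reflection, each $\omega\in X_0$ also has a unique parsing into reversed codewords. That parsing has a cut immediately before the first site of every close pair.

\begin{defn}
Let $T_g\omega$ be the sequence obtained by reversing, in place, every codeword in the parsing of $\omega$. Write $\alpha_g=\alpha_{T_g}$.
\end{defn}

\begin{prop}\label{reversal}
The map $T_g$ commutes with the shift and is blocking with constant $4$. The map $g\mapsto\alpha_g$ is continuous, and $\ind(\alpha_g)=t_g$.
\end{prop}

\begin{proof}
A codeword has at most two nonzero letters, and at most two codewords straddle the ends of an interval. This gives (B1), and shows that $T_g$ maps $X_0$ into itself. The inverse parses into reversed codewords and reverses them back. In (B2), the interval contains a close pair, which gives a cut common to $\omega$ and $\omega'$. On the side of this cut where the two sequences agree, their parsings agree, and so do their images.

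Each coordinate of $T_g^{\pm1}\omega$ is determined by the finite word between two close pairs and by finitely many digits of $g$. So it is a locally constant function of $(g,\omega)\in\mathcal D\times X_0$. Let $\varphi$ be the partial map of a matrix unit. By (B1) and (B2), $T_g\varphi T_g^{-1}\omega$ differs from $\omega$ only in a finite window that does not depend on $g$. Hence, for each $\omega$, both its existence and its value are locally constant in $g$. Dominated convergence shows that $g\mapsto\alpha_g$ is continuous.

Let $Y$ be the set of sequences whose parsing has a cut between $0$ and $1$. Then $Y=Y^-\times X_0^+$ and $T_gY=X_0^-\times Y^+$ for suitable sets $Y^\pm$. On $Y$, the map $T_g$ is the product of a bijection $Y^-\to X_0^-$ and a bijection $X_0^+\to Y^+$. Let $p_0\in L$ and $p\in R$ be the indicator functions of $Y$ and $T_gY$. The description of $L$ by kernels gives
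$$
\alpha_g(p_0)=p,\qquad\alpha_g(p_0Lp_0)=Lp .
$$
Proposition \ref{relative}(4), with $A=\alpha_g(L)$ and $B=L$, now gives $\ind(\alpha_g)=1/\mu(Y)$.

For each $\omega$, there is a unique $w\in P_g$ such that $\omega$ has a cut after the site $-|w|$ and reads $w$ on $(-|w|,0]$. For fixed $w$, these two events are independent, with probabilities $\mu(Y)$ and $d^{-|w|}$. Summing over $w$ gives $\mu(Y)\,t_g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Since $\rho^2>1/d$, we can choose $\lambda$ small and then $\ell$ large so that $1+(d-1)\lambda\le\rho^2d\,\lambda^{1/\ell}$. By Lemmas \ref{group} and \ref{blocktails}, every element of the group generated by the $\alpha_g$ has tails $O(\rho^r)$. All these elements are translation invariant. Their indices form a subgroup of $\R^\times_+$ that contains an interval, so this subgroup is $\R^\times_+$.
\end{proof}

\begin{ex}
Let $d=2$. For $g=0$, the map sends $0^k1$ to $10^k$. This is the shift, and $t_g=2$. Now parse with the code $\{1,00,01\}$ instead. Every letter $1$ is followed by a cut, so the arguments above apply with the term $|I|/\ell$ omitted from the excess. Reversing codewords gives an automorphism of the qubit chain with index $3/2$, whose tails are at most $2^{-r/2}$ times a polynomial in $r$.
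\end{ex}

\begin{remark}
In the language of ergodic theory, the maps $T_g$ are finitary automorphisms with magic words \cite{BBG}. The factor by which they rescale the measure on half-lines is closely related to the information cocycle studied by Parry \cite{Parry}.
\end{remark}

\section{Deforming the shift to the identity}

We prove Theorem \ref{C}(2) in two steps. First we join an automorphism of index $1$ to the identity, by cutting it and moving the cut along the chain. This parallels the blending of automorphisms in \cite{GNVW,RWW}. Then we use these paths to fill the gaps in the Cantor family $(\alpha_g)$. Throughout, $C$ denotes an absolute constant that may change from line to line.

\begin{lem}\label{perturb}
Let $A\approx B$ be half-chains with $(B:A)=k\in\mathbb N$, and let $z\in U(M)$ satisfy $zAz^*\subseteq B$. Then there are unitaries $w\in B$ and $v\in A^c$ with $\|w^*z-v\|_2\le4c(A,B^c)$.
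\end{lem}

\begin{proof}
Put $\delta=c(A,B^c)$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\varrho$, and let $f\in\cN$ be a rank $k$ projection onto eigenvectors for $\lambda_1,\dots,\lambda_k$. Since $h=k\varrho$, the numbers $k\lambda_i$ lie in $[0,1]$ and sum to $k$. Therefore
$$
\|f\Omega\|^2=\sum_{i\le k}\lambda_i\ge\sum_i(k\lambda_i)\lambda_i=G(A,B^c)\ge1-\delta^2 .
$$
The projection $z^*e_Bz$ lies in $\cN$ and has $\Tr_B(z^*e_Bz)=1$. So it also has rank $k$, and it is equivalent to $f$ in $\cN$. This gives a right $B$-linear unitary $W:L^2(B)\to fL^2(M)$ with $aW(\zeta)=W(zaz^*\zeta)$ for $a\in A$.

Write $f\Omega=W(\zeta)$. For $b\in B$ we have $\|\zeta b\|_2=\|f(b\Omega)\|\le\|b\|_2$, so $\zeta$ is a contraction in $B$. Write $\zeta=w|\zeta|$ with $w\in U(B)$, and put $\xi=W(w)$. Then
$$
\|\xi-f\Omega\|^2=\|1-|\zeta|\|_2^2\le1-\|\zeta\|_2^2\le\delta^2 ,
$$
and hence $\|\xi-\Omega\|\le2\delta$.

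Put $y=w^*z$. For $a\in A$ we have $a\xi=\xi\,yay^*$. So $\xi y$ commutes with $A$, and it lies in $L^2(A^c)$. Write $\xi y=v|\xi y|$ with $v\in U(A^c)$. Then $\|\xi y-v\|_2\le\|\xi y-y\|_2\le2\delta$, which gives $\|y-v\|_2\le4\delta$.
\end{proof}

For an automorphism $\alpha$ with summable tails, set
$$
\eta_\alpha(r)=\sum_{s\ge r}\eps_\alpha(s),\qquad\kappa(\alpha)=\eta_\alpha(0)+\sup\{\|\alpha(a)-a\|_2: a\text{ a single-site contraction}\}.
$$

\begin{lem}\label{cut}
Let $\alpha$ have summable tails and index $1$. For each $x\in\Z$ there is a unitary $z_x$ such that $z_xL_xz_x^*=\alpha(L_x)$ and
$$
\|z_x-1\|_2\le20\eta_\alpha(0),\qquad\dist(z_x,R_{x-r})\le20\eta_\alpha(r)\quad(r\ge0).
$$
\end{lem}

\begin{proof}
We may take $x=0$. Call a unitary $y$ \emph{cutting} if $yLy^*=\alpha(L)$. Cutting unitaries exist by Proposition \ref{relative}(3). Apply Lemma \ref{perturb} with $A=L_{-r}$, $B=\alpha(L)$ and $k=d^r$. It gives a cutting unitary $y_r$ within $4\eps_\alpha(r)$ of $U(R_{-r})$. After multiplying $y_0$ on the right by a unitary of $R$, we have $\|y_0-1\|_2\le4\eps_\alpha(0)$.

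We adjust the $y_r$ one at a time. The unitary $u=y_r^*y_{r+1}$ normalizes $L$. For some $b_0\in R$, the element $E_L(ub_0)$ is nonzero, and it intertwines the identity of $L$ with $\Ad(u)|_L$. In a factor, a nonzero intertwiner of automorphisms is a multiple of a unitary. Hence $u=ab$ with $a\in U(L)$ and $b\in U(R)$.

Now $\dist(a,R_{-r-1})=\dist(u,R_{-r-1})\le8\eps_\alpha(r)$. The polar decomposition of $E_{R_{-r-1}}(a)$ gives a unitary $a'\in M_{(-r-1,0]}$ with $\|a-a'\|_2\le16\eps_\alpha(r)$. Replace $y_{r+1}$ by $y_{r+1}(a'b)^*$. It is still cutting, its distance to $U(R_{-r-1})$ is unchanged, and now $\|y_{r+1}-y_r\|_2\le16\eps_\alpha(r)$.

The adjusted sequence is Cauchy. Its limit is a cutting unitary with the stated bounds.
\end{proof}

\begin{lem}\label{log}
Every $v\in U(M)$ equals $e^{iH}$ for a self-adjoint $H\in\{v\}''$ such that $\|H\|_2\le C\|v-1\|_2$, and $\|[H,b]\|_2\le C\|[v,b]\|_2^{1/3}$ for all $b\in U(M)$.
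\end{lem}

\begin{proof}
Let $\nu$ be the spectral measure of $v$ with respect to $\tau$. By the Hardy--Littlewood maximal inequality, there is $\theta\in[\pi/2,3\pi/2]$ such that $\nu\{z:|z-e^{i\theta}|\le s\}\le Cs$ for all $s>0$. Let $H=\arg v$, where $\arg$ takes values in $(\theta-2\pi,\theta]$. The first bound holds because $|\arg z|\le C|z-1|$.

Let $\nu_b$ be the joint spectral measure, in the vector $b$, of left and right multiplication by $v$. Both of its marginals are $\nu$. We have
$$
\|[v,b]\|_2^2=\int|z-z'|^2\,d\nu_b,\qquad\|[H,b]\|_2^2=\int|\arg z-\arg z'|^2\,d\nu_b .
$$
If $|z-e^{i\theta}|>s$, then $|\arg z-\arg z'|\le C|z-z'|/s$. Hence $\|[H,b]\|_2^2\le Cs^{-2}\|[v,b]\|_2^2+Cs$ for all $s>0$. Optimizing over $s$ gives the second bound.
\end{proof}

\begin{prop}\label{indexone}
Let $\alpha$ have summable tails and index $1$. There is a continuous path $(\beta_s)_{s\in[-\infty,\infty]}$ from $\id$ to $\alpha$ such that, for all $s$, all $r$ and all single-site contractions $a$,
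$$
\eps_{\beta_s}(4r)\le C\eta_\alpha(r)^{1/3},\qquad\|\beta_s(a)-a\|_2\le C\kappa(\alpha).
$$
\end{prop}

\begin{proof}
Write $\eta=\eta_\alpha$ and $\kappa=\kappa(\alpha)$.

\emph{Integer times.} For $x\in\Z$, let $\beta_x$ act as $\Ad(z_x^*)\circ\alpha$ on $L_x$ and as the identity on $R_x$. By Lemma \ref{cut}, it moves single-site contractions by at most $40\kappa$. Let $a\in L_{x-2r}$ be a contraction. Replacing $z_x$ by $E_{R_{x-r}}(z_x)$ in the commutators $[z_x,\alpha(a)]$ and $[z_x,a]$, we get
\begin{equation}\label{farleft}
\|\beta_x(a)-\alpha(a)\|_2\le41\eta(r),\qquad\|\beta_x^{-1}(a)-\alpha^{-1}(a)\|_2\le40\eta(r).
\end{equation}
The quantity $c(\beta_x^{\pm1}(L_m),R_{m+2r})$ is zero if $m+2r\ge x$. Otherwise \eqref{farleft} applies to $L_m$. Thus $\eps_{\beta_x}(2r)\le C\eta(r)$.

\emph{Consecutive times differ by an inner automorphism.} The automorphism $\gamma=\beta_{x+1}\beta_x^{-1}$ preserves $L_{x+1}$ and is the identity on $R_{x+1}$. On $L_x$ it equals $\Ad(w)$, where $w=z_{x+1}^*z_x$. Choose $b_0\in R_{x+1}$ with $y=E_{L_{x+1}}(wb_0)\ne0$. Then $ya=\gamma(a)y$ for $a\in L_x$.

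Let $q_{ij}$ be the matrix units of the site $x+1$, and put $y_{jk}=\sum_i\gamma(q_{ij})\,y\,q_{ki}$. Each $y_{jk}$ satisfies $y_{jk}a=\gamma(a)y_{jk}$ for all $a\in L_{x+1}$. They are not all zero, because $\sum_{j,k}y_{jk}q_{jk}=y$. So $\gamma=\Ad(v_x)$ for a unitary $v_x\in L_{x+1}$.

For $b\in U(L_{x-r})$, Lemma \ref{cut} gives
\begin{equation}\label{vlocal}
\|[v_x,b]\|_2=\|wbw^*-b\|_2\le80\eta(r).
\end{equation}
So $v_x$ commutes up to $80\kappa$ with the unitaries of $L_x$. The same holds for the unitaries of the site $x+1$, by the single-site bound on $\beta_x$ and $\beta_{x+1}$. Also $v_x$ commutes with $R_{x+1}$. By \eqref{twirl}, $\|v_x-\tau(v_x)\|_2\le160\kappa$. Choosing the phase of $v_x$ so that $\tau(v_x)\ge0$, we get $\|v_x-1\|_2\le C\kappa$.

\emph{Interpolation.} Write $v_x=e^{iH_x}$ as in Lemma \ref{log}, and set
$$
\beta_{x+s}=\Ad(e^{isH_x})\circ\beta_x,\qquad0\le s\le1 .
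$$
The single-site bound follows from $\|H_x\|_2\le C\kappa$. The unitary $e^{isH_x}$ lies in $L_{x+1}$. By \eqref{vlocal} and Lemma \ref{log}, it commutes up to $C\eta(r)^{1/3}$ with the contractions of $L_{x-r}$. Hence $\Ad(e^{isH_x})$ has tails at most $C\eta(r)^{1/3}$ at distance $r$. The tail bound for $\beta_s$ follows from \eqref{compose}, since tails never exceed $2$.

Finally, $\beta_{x+s}$ is the identity on $R_{x+1}$, so $\beta_s\to\id$ as $s\to-\infty$. As $x\to\infty$, we have $\beta_x\to\alpha$ by \eqref{farleft}, and $\Ad(e^{isH_x})\to\id$ uniformly in $s\in[0,1]$. So $\beta_s\to\alpha$ as $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Choose $\ell$ large enough that Lemma \ref{blocktails} gives exponential decay. The $\alpha_g$ then satisfy a common exponential tail bound, since all the $T_g$ are blocking with the same constant.

Order $\mathcal D$ lexicographically, and identify it with a Cantor set in $[0,1]$ containing $0$ and $1$. The two endpoints of a gap have the form
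$$
g=(g_0,\dots,g_{k-1},\,j,\,d-1,\,d-1,\dots),\qquad g'=(g_0,\dots,g_{k-1},\,j+1,\,0,\,0,\dots).
$$
Call $k$ the level of the gap. These are the two base $d$ expansions of one number, so $t_g=t_{g'}$. Therefore $\alpha_{g'}\alpha_g^{-1}$ has index $1$. Let $(\beta_s)$ be the path that Proposition \ref{indexone} provides for it, and fill the gap with a reparametrization of $\beta_s\alpha_g$.

This extends $g\mapsto\alpha_g$ to a family $(\gamma_s)_{s\in[0,1]}$. By \eqref{compose} and Proposition \ref{indexone}, the whole family satisfies one exponential tail bound.

The family is continuous on $\mathcal D$ and on the closure of each gap, and there are finitely many gaps of each level. So continuity on $[0,1]$ follows from Proposition \ref{indexone} once we show that $\kappa(\alpha_{g'}\alpha_g^{-1})\to0$ as the level tends to infinity.

The map $(g,g')\mapsto\alpha_{g'}\alpha_g^{-1}$ is continuous on the compact set $\mathcal D\times\mathcal D$, and it equals $\id$ on the diagonal. Hence $\alpha_{g'}\alpha_g^{-1}\to\id$ as the level grows. By translation invariance, the single-site term in $\kappa$ tends to $0$. By Lemma \ref{cont}, $G_\pm(\alpha_{g'}\alpha_g^{-1})\to1$. By \eqref{Gc} and translation invariance, the tail at distance $0$ tends to $0$. The tails are nonincreasing and uniformly summable, so their sum tends to $0$ as well. This proves continuity.

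The path $\theta_s=\gamma_s\gamma_0^{-1}$ starts at $\id$, and its indices cover an interval $[1,1+\delta]$ with $\delta>0$. Given $\alpha$ with exponential tails, choose $n\in\Z$ and $s_0\in[0,1]$ with $\ind(\theta_{s_0})^n=\ind(\alpha)$. The path $(\theta_s^n)_{0\le s\le s_0}$ joins $\id$ to $\theta_{s_0}^n$. Proposition \ref{indexone}, applied to $\alpha\theta_{s_0}^{-n}$, gives a path from $\theta_{s_0}^n$ to $\alpha$. Both paths have uniformly exponential tails by \eqref{compose}.
\end{proof}

\begin{remark}
By Corollary \ref{ham}, no path from the identity to the shift is generated by Hamiltonians whose coupling across the cut is bounded in $\|\cdot\|_2$. For operator norm tails, deformability to the identity is equivalent to Hamiltonian generation \cite{RWW}. For Frobenius tails the two notions separate.
\end{remark}

\section{Toward a classification at a fixed decay rate}\label{outlook}

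The paths in Theorem \ref{C}(2) have exponential tails, but their rate is worse than that of the endpoints. They also break translation invariance while the cut is moving. Theorem \ref{C}(1) excludes paths with tails $o(d^{-r/2})$, and Theorem \ref{B}(2) shows that the values of the index give no obstruction at any slower exponential rate. We have not closed this gap.

\begin{quest}
Let $\rho>d^{-1/2}$. Is the shift joined to the identity by a path with tails uniformly $O(\rho^r)$? Can the path be chosen translation invariant?
\end{quest}

Our examples are automorphisms of $M$, the completion of the chain that corresponds to the Frobenius norm. We do not claim that they preserve the norm closed quasi-local algebra.

\begin{quest}
Can an automorphism of the quasi-local C*-algebra have exponential Frobenius tails and an irrational index?
\end{quest}

\begin{thebibliography}{HQRY16}

\bibitem[AP]{AP} C.~Anantharaman and S.~Popa, \emph{An introduction to $\mathrm{II}_1$ factors}, book manuscript.

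\bibitem[BBG06]{BBG} M.~Boyle, J.~Buzzi and R.~G\'omez, Almost isomorphism for countable state Markov shifts, \emph{J. Reine Angew. Math.} 592 (2006).

\bibitem[CL21]{CL} C.-F.~Chen and A.~Lucas, Optimal Frobenius light cone in spin chains with power-law interactions, \emph{Phys. Rev. A} 104 (2021).

\bibitem[Chr79]{Chr} E.~Christensen, Subalgebras of a finite algebra, \emph{Math. Ann.} 243 (1979).

\bibitem[DDP18]{DDP} B.~R.~Duschatko, P.~T.~Dumitrescu and A.~C.~Potter, Tracking the quantized information transfer at the edge of a chiral Floquet phase, \emph{Phys. Rev. B} 98 (2018).

\bibitem[FM77]{FM} J.~Feldman and C.~C.~Moore, Ergodic equivalence relations, cohomology, and von Neumann algebras II, \emph{Trans. Amer. Math. Soc.} 234 (1977).

\bibitem[GPC21]{GPC} Z.~Gong, L.~Piroli and J.~I.~Cirac, Topological lower bound on quantum chaos by entanglement growth, \emph{Phys. Rev. Lett.} 126 (2021), arXiv:2012.02772.

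\bibitem[GNVW12]{GNVW} D.~Gross, V.~Nesme, H.~Vogts and R.~F.~Werner, Index theory of one dimensional quantum walks and cellular automata, \emph{Comm. Math. Phys.} 310 (2012), arXiv:0910.3675.

\bibitem[HQRY16]{HQRY} P.~Hosur, X.-L.~Qi, D.~A.~Roberts and B.~Yoshida, Chaos in quantum channels, \emph{J. High Energy Phys.} 02 (2016).

\bibitem[JL23]{JL} C.~Jones and J.~Lim, An index for quantum cellular automata on fusion spin chains, arXiv preprint (2023).

\bibitem[Jon83]{Jones} V.~F.~R.~Jones, Index for subfactors, \emph{Invent. Math.} 72 (1983).

\bibitem[Kit06]{Kitaev} A.~Kitaev, Anyons in an exactly solved model and beyond, \emph{Ann. Physics} 321 (2006), Appendix C.

\bibitem[OP04]{OP} N.~Ozawa and S.~Popa, Some prime factorization results for type $\mathrm{II}_1$ factors, \emph{Invent. Math.} 156 (2004).

\bibitem[Par79]{Parry} W.~Parry, Finitary isomorphisms with finite expected code lengths, \emph{Bull. London Math. Soc.} 11 (1979).

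\bibitem[PFM$^+$16]{Po} H.~C.~Po, L.~Fidkowski, T.~Morimoto, A.~C.~Potter and A.~Vishwanath, Chiral Floquet phases of many-body localized bosons, \emph{Phys. Rev. X} 6 (2016).

\bibitem[Pop06]{Popa} S.~Popa, Strong rigidity of $\mathrm{II}_1$ factors arising from malleable actions of $w$-rigid groups, I, \emph{Invent. Math.} 165 (2006).

\bibitem[RWW22]{RWW} D.~Ranard, M.~Walter and F.~Witteveen, A converse to Lieb--Robinson bounds in one dimension using index theory, \emph{Ann. Henri Poincar\'e} 23 (2022), arXiv:2012.00741.

\bibitem[RWW26]{RWW2} D.~Ranard, M.~Walter and F.~Witteveen, Approximate QCAs in one dimension using approximate algebras, arXiv:2603.08702.

\bibitem[\c{S}SBC18]{SSBC} M.~B.~\c{S}ahino\u{g}lu, S.~K.~Shukla, F.~Bi and X.~Chen, Matrix product representation of locality preserving unitaries, \emph{Phys. Rev. B} 98 (2018), arXiv:1704.01943.

\bibitem[SAZ21]{SAZ} G.~Styliaris, N.~Anand and P.~Zanardi, Information scrambling over bipartitions: equilibration, entropy production, and typicality, \emph{Phys. Rev. Lett.} 126 (2021).

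\bibitem[TCE$^+$20]{Tran} M.~C.~Tran, C.-F.~Chen, A.~Ehrenberg et al., Hierarchy of linear light cones with long-range interactions, \emph{Phys. Rev. X} 10 (2020).

\bibitem[Vog09]{Vogts} H.~Vogts, \emph{Discrete time quantum lattice systems}, PhD thesis, TU Braunschweig (2009).

\bibitem[XOP25]{XOP} W.~Xie, S.~Ono and H.~C.~Po, Unitary network: tensor network unitaries with local unitarity, arXiv:2508.16890.

\bibitem[YLS24]{YLS} C.~Yin, A.~Lucas and D.~T.~Stephen, Frobenius light cone and the shift unitary, arXiv:2402.07990.

\end{thebibliography}

\end{document}
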